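\documentclass{article}
\usepackage{amssymb,amsmath,amsthm,mathrsfs}

\newcommand{\W}{\mathscr{W}}
\newcommand{\tW}{\tilde{\mathscr{W}}}
\newcommand{\HH}{\mathcal{H}}
\newcommand{\Lie}{\mathcal{L}}
\newcommand{\C}{\mathbf{C}}
\newcommand{\R}{\mathbf{R}}
\newcommand{\ab}{\bar{\alpha}}
\newcommand{\bb}{\bar{\beta}}
\DeclareMathOperator{\re}{Re}
\DeclareMathOperator{\im}{Im}
\DeclareMathOperator{\tr}{tr}

\newtheorem{lem}{Lemma}[section]
\newtheorem{pro}[lem]{Proposition}
\newtheorem{thm}[lem]{Theorem}
\newtheorem{rem}[lem]{Remark}

\title{The variation of the pseudohermitian Einstein-Hilbert action via Stokes' theorem}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\maketitle

\begin{abstract}
Afeltra, Cheng, Malchiodi and Yang described the critical points of the normalized Einstein-Hilbert action on CR manifolds, and computed its second variation on standard spheres. We give a short proof of these results. A single application of Stokes' theorem reduces both variations in the CR structure to a Lie bracket with the Reeb field, and a second one gives the pseudo-Einstein condition. We also show that their positivity assertion in dimension at least five fails for general variations, and prove a substitute.
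\end{abstract}

\section{Introduction}\label{s:intro}

On a closed manifold of dimension at least three, the \emph{Einstein-Hilbert action} assigns to a Riemannian metric the integral of its scalar curvature. Once the volume is normalized, its critical points are the Einstein metrics. At the round sphere, its second variation is non-negative in the conformal directions, and negative in the directions orthogonal both to these and to the Lie derivatives of the metric.

For the CR counterpart, let $M$ be a closed manifold of dimension $2n+1$ with a contact distribution $H$. Consider pairs $(J,\theta)$, where $J$ is an integrable CR structure on $H$ and $\theta$ is a contact form for $H$ with positive-definite Levi form. Let $\HH\subseteq H\otimes\C$ be the $i$-eigenbundle of $J$, $T$ the Reeb field, $A$ the torsion and $W$ the Webster curvature. With $dV=\theta\wedge(d\theta)^n$, the action and its normalization are
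$$
\W(J,\theta)=\int_M W\,dV,\qquad \tW=\kappa\,\W,\qquad \kappa=\Big(\int_M dV\Big)^{-\frac{n}{n+1}}.
$$
Afeltra, Cheng, Malchiodi and Yang studied $\tW$ in \cite{ACMY}, a paper with an appendix by X.~Wang. All our comparisons refer to its arXiv version. We first reprove its Theorem 1.1.

\begin{thm}\label{t:0}
At a critical point $(J,\theta)$ of $\tW$, the function $W$ is constant and $A=0$. If in addition $c_1(\HH)=0$ in $H^2(M;\R)$, the structure is pseudo-Einstein: its Ricci tensor is $W/n$ times the Levi form.
\end{thm}

\begin{rem}\label{r:crit}
As in \cite{ACMY}, criticality in $J$ is tested on the \emph{admissible} variations, namely those satisfying the linearized integrability conditions. We show in the Appendix that criticality along actual curves of CR structures is enough.
\end{rem}

Next, let $J_0$ be the standard CR structure of $S^{2n+1}\subseteq\C^{n+1}$, and let
$$
\theta_0=\frac i2\sum_{j=1}^{n+1}(z_j\,d\bar z_j-\bar z_j\,dz_j),
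$$
whose Reeb flow is $z\mapsto e^{is}z$. A variation $\dot J=2E$ is determined by the map $E:\HH\to\overline{\HH}$, which we expand in Fourier series under this flow:
\begin{equation}\label{eq:modes}
E|_{\HH}=\sum_{m\in\mathbf Z}E^{(m)},\qquad \Lie_TE^{(m)}=i(m+4)E^{(m)}.
\end{equation}
The indexing agrees with \cite{ACMY}. There $m$ is the weight of the coefficients of $E$ with respect to the tensors $(z_j\,dz_k-z_k\,dz_j)\otimes(z_l\,\partial_{\bar z_r}-z_r\,\partial_{\bar z_l})$, which themselves have weight $4$. On $S^3$, in particular, \eqref{eq:modes} is the Fourier expansion of the single coefficient $E_1^{\bar 1}$.

\begin{thm}\label{t:1}
On $(S^{2n+1},J_0,\theta_0)$, for every $n\ge1$, the following hold.
\begin{itemize}
\item[(i)] For each smooth real function $\eta$ of zero average,
$$
d^2_\theta\tW[\eta\theta_0,\eta\theta_0]=n(n+1)\,\kappa\int_{S^{2n+1}}\big(|\nabla_b\eta|^2-n\eta^2\big)\,dV\ge0,
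$$
and equality occurs exactly for restrictions of real linear functions.
\item[(ii)] For each admissible $E$,
\begin{equation}\label{eq:main}
d^2_J\tW[E,E]=2n\kappa\sum_{m\in\mathbf Z}(m+4)\int_{S^{2n+1}}|E^{(m)}|^2\,dV .
\end{equation}
This is positive if $E\not\equiv0$ and $E^{(m)}=0$ for all $m\le-4$.
\end{itemize}
\end{thm}

This contains Theorems 1.3 and 1.4(i) of \cite{ACMY}, as well as the formula behind Theorem 1.4(ii) there. Two constants look different. The positive factor $2\kappa$ is absent from \cite{ACMY}, where the volume factor is dropped and $T/2$ is used in place of $T$. Also, the coefficient of $\eta^2$ is printed there as $3$ when $n=1$. The equality case forces it to be the first positive eigenvalue of $-\Delta_b$, which is $n$ in the normalization of Section \ref{s:prel}.

Theorem 1.4(ii) of \cite{ACMY} asserts that, for $n\ge2$, \eqref{eq:main} is positive for \emph{every} $E\not\equiv0$. The argument there uses the condition $E^{(m)}=0$ for $m<0$, drawn from the normal forms of Bland and Duchamp, and under that condition Theorem \ref{t:1} gives the positivity. Without it the assertion is false. The next result shows this, and recovers the analogy with the Riemannian case.

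\begin{thm}\label{t:2}
On $(S^{2n+1},J_0,\theta_0)$, for $n\ge2$, the following hold.
\begin{itemize}
\item[(i)] There are curves of integrable CR structures through $J_0$, with $E\not\equiv0$, for which $d_J^2\tW[E,E]$ is positive, zero, or negative.
\item[(ii)] If $E$ is admissible and $L^2$-orthogonal to $\Lie_XJ_0$ for all contact vector fields $X$, then $d_J^2\tW[E,E]\le0$. Equality holds exactly when $\Lie_TE=0$.
\end{itemize}
\end{thm}

Let us describe what is saved. In \cite{ACMY} one varies the whole connection and curvature tensor, computes the pointwise second derivative of $W$, cancels its terms by integration by parts, and evaluates the result using Geller's vector fields. The pseudo-Einstein condition comes from a formula for the Riemannian codifferential and the contracted Bianchi identities. Here all these steps are replaced by two uses of the identity
\begin{equation}\label{eq:stokes}
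\int_M da\wedge\theta\wedge\Omega=\int_M a\wedge d\theta\wedge\Omega,
\end{equation}
valid for a one-form $a$ and a closed $(2n-2)$-form $\Omega$. This is Stokes' theorem for $a\wedge\theta\wedge\Omega$. Only one scalar component of the connection has to be varied, and only to first order. Beyond this, Theorems \ref{t:0} and \ref{t:1} use just the classical facts listed in Section \ref{s:prel}, which \cite{ACMY} also uses.

The vanishing of torsion at critical points goes back to Chern and Hamilton \cite{CH} in dimension three. Blair and Perrone treated all dimensions, allowing $J$ to be non-integrable \cite{BP1}, and showed that in this larger class the second variation is indefinite \cite{BP2}. The last step of Theorem \ref{t:0} has a Sasakian version in \cite{BGS}, proved through transversally harmonic forms. Our two devices are borrowed from K\"ahler geometry. One is to regard the variation of the Ricci form as the differential of the variation of a connection on the canonical bundle, as in \cite{Don}. The other is Apte's device of integrating the square of the Ricci form \cite{Apte}. In CR geometry, the same connection form enters the definition of the pseudohermitian mass, see \cite{CMY} and \cite{Cheng}.

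Section \ref{s:prel} fixes the notation, Section \ref{s:def} computes the variations in $J$, and Section \ref{s:proofs} proves the theorems. The Appendix contains Theorem \ref{t:2}(ii) and the strengthening in Remark \ref{r:crit}. Nothing before it depends on it.

\section{Some preliminary facts}\label{s:prel}

We use the conventions of \cite{Lee}. Let $(Z_\alpha)$ be a local unitary frame of $\HH$, and let $(\theta,\theta^\alpha,\theta^{\ab})$ be dual to $(T,Z_\alpha,Z_{\ab})$, so that $d\theta=i\,\theta^\alpha\wedge\theta^{\ab}$. Repeated Greek indices are summed. Indices after a comma denote derivatives for the Tanaka-Webster connection $\nabla Z_\alpha=\omega_\alpha^\beta\otimes Z_\beta$.

The structure equations (see \cite{Webster} and Section 2 of \cite{Lee}) say that
\begin{equation}\label{eq:bracket}
[T,Z_\alpha]=\omega_\alpha^\beta(T)\,Z_\beta-A_{\alpha\beta}\,Z_{\bb},
\end{equation}
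and that $[X,Y]=\nabla_XY-\nabla_YX-d\theta(X,Y)T$ for sections $X,Y$ of $H$. Both $A_{\alpha\beta}$ and $A_{\alpha\beta,\gamma}$ are totally symmetric. The Ricci form
\begin{equation}\label{eq:rho}
\rho=i\,d\omega_\alpha^\alpha=iR_{\alpha\bb}\,\theta^\alpha\wedge\theta^{\bb}
+i\big(A_{\alpha\beta,\ab}\,\theta^\beta-A_{\ab\bb,\alpha}\,\theta^{\bb}\big)\wedge\theta
\end{equation}
is globally defined and represents $2\pi c_1(\HH)$, and $W=R_{\alpha\ab}$.

If $\psi=iB_{\alpha\bb}\,\theta^\alpha\wedge\theta^{\bb}$ with $B$ hermitian, diagonalizing $B$ at a point gives
\begin{equation}\label{eq:alg}
\begin{aligned}
n\,\psi\wedge(d\theta)^{n-1}&=(\tr B)\,(d\theta)^n,\\
n(n-1)\,\psi\wedge\psi\wedge(d\theta)^{n-2}&=\big((\tr B)^2-|B|^2\big)(d\theta)^n\qquad(n\ge2).
\end{aligned}
\end{equation}
In particular,
\begin{equation}\label{eq:W}
\W(J,\theta)=n\int_M\rho\wedge\theta\wedge(d\theta)^{n-1}.
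\end{equation}

Set $b=2+\frac2n$, $|\nabla_bu|^2=2u_{,\alpha}u_{,\ab}$ and $\Delta_bu=u_{,\alpha\ab}+u_{,\ab\alpha}$. By the conformal transformation law of $W$, see \cite{JL}, for $u>0$ one has
\begin{equation}\label{eq:conf}
\tW(J,u^{2/n}\theta)=\Big(\int_Mu^b\,dV\Big)^{-2/b}\int_M\big(b\,|\nabla_bu|^2+Wu^2\big)\,dV .
\end{equation}
The standard sphere has $A=0$ and $W=n(n+1)$, see \cite{Webster}. Its $L^2$ space is the orthogonal sum of the spaces $H_{p,q}$ of harmonic polynomials of bidegree $(p,q)$, and $-\Delta_b=2pq+n(p+q)$ on $H_{p,q}$, see \cite{Folland}.

Finally, fix $\theta$, let $J_t$ be a curve of CR structures on $H$, and write $\dot J=2E$. Differentiating $J^2=-1$ and $d\theta(J\cdot,\cdot)=-d\theta(\cdot,J\cdot)$ shows that $EZ_\alpha=E_{\alpha\beta}Z_{\bb}$ with $E_{\alpha\beta}$ symmetric.

Given a unitary frame at time $t_0$, extend it to nearby times by applying Gram-Schmidt to the vectors $\frac12(1-iJ_t)Z_\alpha$. Their derivatives at $t_0$ are $-iEZ_\alpha\in\overline\HH$. Their Gram matrix is therefore stationary, because $d\theta$ vanishes on $\HH\times\HH$ and on $\overline\HH\times\overline\HH$. Hence at $t_0$
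\begin{equation}\label{eq:frame}
\dot Z_\alpha=-iE_{\alpha\beta}Z_{\bb},\qquad \dot\theta^\alpha=-iE_{\ab\bb}\,\theta^{\bb},
\end{equation}
the second formula following by duality. The derivative of the integrability condition $\theta^{\bar\gamma}([Z_\alpha,Z_\beta])=0$ then reads $E_{\alpha\gamma,\beta}=E_{\beta\gamma,\alpha}$. Accordingly, $E$ is called \emph{admissible} when $E_{\alpha\beta}$ and $E_{\alpha\beta,\gamma}$ are totally symmetric.

We write $\langle E,E'\rangle=\int_ME_{\alpha\beta}\overline{E'_{\alpha\beta}}\,dV$. Orthogonality of variations refers to the real part of this product.

\section{Variation of the total curvature}\label{s:def}

\begin{pro}\label{p:var}
Along a curve $J_t$ of CR structures one has, for every $t$,
\begin{equation}\label{eq:first}
\frac{d}{dt}\W(J_t,\theta)=-2n\re\langle A,E\rangle .
\end{equation}
At a time when $A=0$, one also has
\begin{equation}\label{eq:second}
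\frac{d^2}{dt^2}\W(J_t,\theta)=2n\im\langle\Lie_TE,E\rangle .
\end{equation}
\end{pro}

\begin{proof}
Fix a time, and put $a=i\dot\omega_\alpha^\alpha$ in a frame satisfying \eqref{eq:frame}. Two such frames differ by a unitary matrix $U$ with $\dot U=0$ at that time, since $\dot Z_\alpha$ has no component in $\HH$. Their forms $\omega_\alpha^\alpha$ differ by $d\log\det U$. So $a$ is a global one-form, and $\dot\rho=da$. By \eqref{eq:W} and \eqref{eq:stokes},
$$
\frac{d}{dt}\W(J_t,\theta)=n\int_Ma\wedge(d\theta)^n=n\int_Ma(T)\,dV .
$$
Now $\omega_\alpha^\alpha(T)=\theta^\alpha([T,Z_\alpha])$, and $T$ does not depend on $t$. Using \eqref{eq:frame} together with \eqref{eq:bracket} and its conjugate, we find
$$
a(T)=i\,\dot\theta^\alpha([T,Z_\alpha])+i\,\theta^\alpha([T,\dot Z_\alpha])
=-E_{\ab\bb}A_{\alpha\beta}-E_{\alpha\beta}A_{\ab\bb}.
$$
This proves \eqref{eq:first}.

By \eqref{eq:bracket}, for all $t$ we have
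$$
(\Lie_TJ)Z_\alpha=(i-J)[T,Z_\alpha]=-2iA_{\alpha\beta}Z_{\bb}.
$$
At a time when $A=0$, and hence $\Lie_TJ=0$, the derivative of this identity is $\dot A_{\alpha\beta}=i(\Lie_TE)_{\alpha\beta}$. At such a time only the term with $\dot A$ survives in the derivative of \eqref{eq:first}, and we obtain \eqref{eq:second}.
\end{proof}

The right-hand sides depend on the curve only through $E$, and $\kappa$ does not depend on $J$. Multiplied by $\kappa$, they thus give $d_J\tW[E]$ and $d_J^2\tW[E,E]$ for admissible $E$.

\section{Proof of the theorems}\label{s:proofs}

\begin{proof}[Proof of Theorem \ref{t:0}]
Put $u=1+tv$ in \eqref{eq:conf}, with $\int_Mv\,dV=0$. The derivative at $t=0$ is $2\kappa\int_MWv\,dV$. It vanishes for all such $v$, so $W$ is constant. The tensor $E_{\alpha\beta}=A_{\alpha\beta}$ is admissible, so \eqref{eq:first} gives $\langle A,A\rangle=0$, that is, $A=0$.

Suppose now that $c_1(\HH)=0$. We may take $n\ge2$, as there is nothing to prove for $n=1$. Let $B_{\alpha\bb}=R_{\alpha\bb}-\frac Wn\delta_{\alpha\beta}$ be the trace-free Ricci tensor. Since $A=0$, formula \eqref{eq:rho} gives
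$$
\psi:=\rho-\frac Wn\,d\theta=iB_{\alpha\bb}\,\theta^\alpha\wedge\theta^{\bb}.
$$
As $\rho$ is exact and $W$ is constant, $\psi=da$ for some one-form $a$. Apply \eqref{eq:stokes} with $\Omega=\psi\wedge(d\theta)^{n-2}$, and evaluate both sides by \eqref{eq:alg}:
$$
-\frac1{n(n-1)}\int_M|B|^2\,dV=\int_M\psi\wedge\theta\wedge\Omega=\int_Ma\wedge\psi\wedge(d\theta)^{n-1}=0 .
$$
Hence $B=0$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{t:1}]
(i) Since $W$ is constant, $\theta_0$ is critical in its conformal class, and we may use any curve with velocity $\eta\theta_0$. Take $u=1+tv$ in \eqref{eq:conf}, with $v=\frac n2\eta$. The two factors there are
$$
\kappa\Big(1-(b-1)\,t^2\,\frac{\int v^2\,dV}{\int dV}\Big)+O(t^3),
\qquad
W\!\int dV+t^2\!\int\big(b|\nabla_bv|^2+Wv^2\big)dV .
$$
So the second derivative at $t=0$ is $2\kappa\int\big(b|\nabla_bv|^2-(b-2)Wv^2\big)dV$. This is the stated expression, because $(b-2)W=nb$ and $bn^2/2=n(n+1)$. The inequality and its equality case hold because $2pq+n(p+q)\ge n$ for $(p,q)\neq(0,0)$, with equality exactly when $p+q=1$.

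(ii) The Reeb flow acts unitarily on the sections of $\HH^*\otimes\overline\HH$, so the expansion \eqref{eq:modes} is orthogonal. Inserting it into \eqref{eq:second} gives \eqref{eq:main}.
\end{proof}

\begin{proof}[Proof of Theorem \ref{t:2}(i)]
Let $Y=\partial_{z_1}-\bar z_1\sum_jz_j\partial_{z_j}$ be the orthogonal projection of $\partial_{z_1}$ onto $\HH$, so that $\overline Y=z_{1,\beta}Z_{\bb}$. For an integer $k\ge0$ define
$$
EZ=\bar z_1^{\,k}\,dz_1(Z)\,\overline Y\quad(Z\in\HH),\qquad \HH_t=\{Z-itEZ\;:\;Z\in\HH\}.
$$
The tensor $E_{\alpha\beta}=\bar z_1^{\,k}z_{1,\alpha}z_{1,\beta}$ is symmetric. For small $t$, therefore, $\HH_t$ defines a complex structure $J_t$ on $H$ with positive Levi form, and $\dot J=2E$ at $t=0$.

It suffices to check integrability on the dense set $\{|z_1|<1\}$. There $\HH_t$ is spanned by
$$
Y-it\,\bar z_1^{\,k}(1-|z_1|^2)\,\overline Y\qquad\hbox{and}\qquad Z_{jl}=\bar z_j\partial_{z_l}-\bar z_l\partial_{z_j}\quad(j,l\ge2).
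$$
The $Z_{jl}$ span the CR structures of the spheres $\{z_1=\mathrm{const}\}$, which are involutive. They annihilate functions of $z_1$ and $\bar z_1$, and they satisfy $[Z_{jl},Y]=-\bar z_1Z_{jl}$ and $[Z_{jl},\overline Y]=z_1Z_{jl}$. So $\HH_t$ is involutive.

Under the Reeb flow, $\bar z_1^{\,k}$, $dz_1$ and $\overline Y$ have weights $-k$, $1$ and $1$. Thus \eqref{eq:main} gives $d_J^2\tW[E,E]=2n\kappa\,(2-k)\langle E,E\rangle$, and we take $k=1,2,3$.
\end{proof}

\section{Appendix: two complements}

Both complements use contact vector fields. These are the fields
$$
X_u=uT+iu_{,\ab}Z_\alpha-iu_{,\alpha}Z_{\ab},\qquad u\in C^\infty(M;\R),
$$
and they satisfy $\Lie_{X_u}\theta=(Tu)\theta$. Write $(Df)_{\alpha\beta}=f_{,\alpha\beta}$. The structure equations and the identity $(\Lie_XJ)Z_\alpha=(i-J)[X,Z_\alpha]$ give the known formula (compare \cite{CL})
\begin{equation}\label{eq:lie}
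\Lie_{X_u}J=-2Du\qquad\hbox{when }A=0 .
\end{equation}

\subsection*{The sign transverse to contact diffeomorphisms}

The next lemma is a known exactness property of the CR deformation complex (see \cite{AGL} for this complex). We derive it from the exactness of the $\bar\partial_b$-complex of $S^{2n+1}$ at $(0,1)$-forms for $n\ge2$, see \cite{Folland}. After conjugation, that result says that a smooth $\sigma_\alpha$ with $\sigma_{\alpha,\gamma}=\sigma_{\gamma,\alpha}$ equals $a_{,\alpha}$ for some smooth function $a$.

\begin{lem}\label{l:pot}
On $S^{2n+1}$ with $n\ge2$, every admissible $E$ equals $Df$ for a smooth complex function $f$.
\end{lem}

\begin{proof}
The vectors $z$ and $z_{,\alpha}$ form a unitary basis of $\C^{n+1}$; in particular
$$
\sum_jz_{j,\alpha}\,\bar z_j=0,\qquad\sum_jz_{j,\alpha}\,\bar z_{j,\bb}=\delta_{\alpha\beta}.
$$
The commutation rule $u_{,\gamma\bb}-u_{,\bb\gamma}=i\delta_{\beta\gamma}Tu$ gives $\bar z_{j,\bb\gamma}=-\delta_{\beta\gamma}\bar z_j$. Differentiating the displayed relations along $Z_\gamma$ then shows that $z_{,\alpha\gamma}$ is orthogonal to the whole basis, so $z_{j,\alpha\gamma}=0$.

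For each $j$, put $\sigma_\alpha=E_{\alpha\beta}\bar z_{j,\bb}$. Then $\sigma_{\alpha,\gamma}=E_{\alpha\beta,\gamma}\bar z_{j,\bb}-E_{\alpha\gamma}\bar z_j$ is symmetric, so $\sigma_\alpha=a_{j,\alpha}$ for some function $a_j$. For $f=\sum_ja_jz_j$, the displayed relations give $f_{,\alpha}=\sum_ja_jz_{j,\alpha}$, and then $f_{,\alpha\gamma}=\sum_ja_{j,\gamma}z_{j,\alpha}=E_{\alpha\gamma}$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{t:2}(ii)]
The spaces $H_{p,q}$ are irreducible and pairwise inequivalent under $U(n+1)$, see \cite{Folland}, and $D$ is equivariant. By Schur's lemma the spaces $DH_{p,q}$ are mutually orthogonal, and $\|Dg\|^2=\mu_{pq}\|g\|^2$ on $H_{p,q}$ for constants $\mu_{pq}\ge0$. The elements of $DH_{p,q}$ have weight $m+4=p-q$. Since $Dz_j=D\bar z_j=0$, we have $\mu_{10}=\mu_{01}=0$.

We claim that $\mu_{pq}>\mu_{qp}$ when $p>q$ and $p\ge2$. Take $0\ne g\in H_{p,q}$, put $u=g+\bar g$, and let $\varphi_t$ be the flow of $X_u$. Differentiate twice the identity $\tW(\varphi_t^*J_0,\theta_0)=\tW(J_0,\varphi_{-t}^*\theta_0)$. By \eqref{eq:lie} and Theorem \ref{t:1},
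$$
2n\kappa\,(p-q)(\mu_{pq}-\mu_{qp})\|g\|^2=d_\theta^2\tW[(Tu)\theta_0,(Tu)\theta_0]>0,
$$
because $Tu=i(p-q)(g-\bar g)$ has zero average and is not linear. This proves the claim.

Now write $E=Df$ by Lemma \ref{l:pot}, with $f=\sum f_{pq}$ and $f_{pq}\in H_{p,q}$. By \eqref{eq:lie}, the hypothesis gives $\re\langle Df,D(g+\bar g)\rangle=0$ for all $g\in H_{p,q}$. This means that $\mu_{pq}f_{pq}+\mu_{qp}\overline{f_{qp}}=0$, and therefore
$$
\mu_{pq}\|Df_{pq}\|^2=\mu_{qp}\|Df_{qp}\|^2 .
$$
Pairing $(p,q)$ with $(q,p)$ in \eqref{eq:main}, we obtain
$$
d_J^2\tW[E,E]=-2n\kappa\sum_{p>q,\ p\ge2}(p-q)\Big(1-\frac{\mu_{qp}}{\mu_{pq}}\Big)\|Df_{qp}\|^2\le0 .
$$
By the last two formulas, equality holds exactly when $Df_{pq}=0$ for all $p\ne q$, that is, when $\Lie_TE=0$.
\end{proof}

\subsection*{Criticality along curves}

\begin{pro}
If $\W(\cdot,\theta)$ is stationary at $J$ along every smooth curve of CR structures on $H$, then $A=0$. Hence Theorem \ref{t:0} also holds for this notion of critical point.
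\end{pro}

\begin{proof}
Since \eqref{eq:first} is linear in $E$, it is enough to write $-A$ as a finite sum of tensors $E$ arising from curves. For $n=1$ integrability is automatic, and any $E$ arises from the curve $\{Z-itEZ:Z\in\HH\}$.

For $n\ge2$, Boutet de Monvel's theorem \cite{BdM} says that $M$ has a CR embedding in some $\C^N$. Composing with linear projections, we cover $M$ by open sets $U$ with CR embeddings $F:U\to\C^{n+1}$. Let $u$ be real with compact support in $U$, and put $X=X_u$ and $F_t=F+it\,XF$. For small $t$, the immersion $F_t$ induces a CR structure $\HH_t=\ker d\overline{F_t}$, which extends by $\HH$ outside the support of $u$. For a section $Z$ of $\HH$ we have $Z\overline F=0$, and so
$$
\big(Z-it[X,Z]\big)\overline{F_t}=O(t^2).
$$
Since $[X,Z]$ lies in $H\otimes\C$, the contact distribution $H_t$ underlying $\HH_t$ is stationary at $t=0$.

Gray's theorem (\cite{Geiges}, Theorem 2.2.2 and its proof) gives an isotopy carrying $H$ to $H_t$, whose generator vanishes whenever $H_t$ is stationary. Pulling $\HH_t$ back by it, we obtain a curve of CR structures on $H$ for which $EZ$ is the $\overline\HH$-component of $[X_u,Z]$. Finally, let $u$ run through a finite partition of unity subordinate to the cover. The fields $X_u$ add up to $T$, so by \eqref{eq:bracket} the tensors $E$ add up to $-A$.
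\end{proof}

\end{document}
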